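# A Simpler Proof for Efficient Platform-Assisted Auctions

Claude

*Autonomous unpublished manuscript*

## Abstract

Chung, Wu, and Shi constructed a constant-round auction of quasilinear cost in which honest behavior is optimal for each buyer, the seller, the platform, and the platform colluding with the seller or with one buyer. Their proof uses timed commitments, an erasure-coded proof of retrievability, a low-depth extractor, and a new simulation framework.

We prove their theorem without these tools. A bid that is never opened counts as a *highest bid when items are allocated* and as *no bid when prices are set*. Withholding a fake bid then cannot increase what an honest buyer pays, so no commitment has to be forced open. The hybrid arguments are replaced by one comparison between two continuations of an execution. The only assumption is quasi-polynomial hardness of discrete logarithms.

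## 1 Introduction

Online auctions are run by platforms that have interests of their own. A platform can invent bidders, report different prices to different parties, and collude with a buyer or the seller. Chung, Wu, and Shi [CWS25] modeled this setting. Their main positive result (Theorem 1.7 there) is an efficient cryptographic auction in which these deviations do not pay.

Much of their proof addresses one attack. If unopened commitments are discarded, the platform can commit to many fake bids and open those just below the best real bid. Canceling the auction whenever a commitment stays closed prevents this, but gives every bidder a free veto. They therefore force commitments open after a delay. The fake bids must then be extracted from a short digest before the delay expires, which calls for an erasure code and a reduction of bounded depth.

**Must unopened bids be recovered?** They need not be. Suppose a buyer has to beat the highest values the unopened bids could have, but is charged as if they were absent. Then it pays at most what it would have paid had everything been opened. No one gains an item cheaply either, since every winner still pays at least the price set by the honest bids.

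### 1.1 Our Results and Contributions

Section 2 defines the incentive compatibility (IC) notions. Below, $n$ is the number of bidders, $\widetilde O_\lambda$ hides $\mathrm{poly}(\lambda,\log n)$ factors, and $\mathsf{tick}$ is the largest gap in the value domain.

**Theorem 1.1 (Efficient platform-assisted auction).** *Assume discrete logarithms in prime-order groups are hard for quasi-polynomial-size adversaries. For any number of items and any value domain, there is a robust auction with the following costs:*

- *it takes $O(1)$ rounds and posts $\widetilde O_\lambda(1)$ bits to the blockchain;*
- *computation and communication are $\widetilde O_\lambda(1)$ for each buyer and the seller, and $\widetilde O_\lambda(n)$ for the platform.*

*It can be run with either of two tie rules.*

1. *With the strict rule, it satisfies computational bIC, pIC, and 1-pbIC. For regular value distributions, it also satisfies computational Bayesian psIC and sIC.*
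2. *With the priority rule, the same holds, except that bIC and 1-pbIC have an additional slack of $\mathsf{tick}$. For regular distributions, the auction is exactly revenue optimal.*

Part 1 is Theorem 1.7 of [CWS25], together with their robustness guarantee. They assume strong repeated squaring, DDH, and DCR. Here DDH alone suffices, and so does DCR alone (Remark 3.2).

Their Corollary 9.2 adds revenue optimality. Part 2 proves that corollary whenever $\mathsf{tick}$ is negligible, for example with evenly spaced $\lambda$-bit values. Some restriction is necessary: Appendix A shows that the corollary fails on a three-point domain.

**What becomes simpler.**

| | [CWS25] | This paper |
|---|---|---|
| Commitments | timed, CCA secure, publicly verifiable | Pedersen commitments with a tag |
| Fixing the bids | Merkle root, Reed–Solomon code, timed challenges | Merkle root |
| Ties | joint coin tossing | deterministic |
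| Extractors | Kilian's, and a second one of bounded depth | Kilian's |
| Analysis | ideal model, transfer theorem, seven hybrids | direct, one buyer at a time |

No lemma of [CWS25] is used. Besides hashing, the only black box is Kilian's argument, which they also use as a black box.

**Scope.** We bypass their general compiler and do not reprove it. The protocols also treat a buyer who commits and then goes silent differently. Both may sell that buyer an item, but ours may charge more than the committed bid. The model counts silence as a deviation and promises individual rationality only to honest buyers, so the theorem is unaffected. Where accidental crashes matter, forced opening retains an advantage.

### 1.2 Additional Related Work

**Credible auctions with commitments.** Akbarpour and Li [AL20] introduced credibility. Ferreira and Weinberg [FW20] analyzed commit-and-reveal auctions, identified the dilemma between discarding and canceling, and resolved it with fines. Later work uses collateral with a broadcast channel [CFK23] and for matroids [GZ25]. Comparing a buyer's threshold against committed bids with its threshold against revealed bids is an idea from [FW20]. We use no fines or deposits: an identity pays only for an item it receives. We have not seen our rule for unopened bids in earlier work.

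**Borrowed techniques.** The two Merkle roots, the individual receipts, and the sharing of one Kilian proof among all verifiers come from [CWS25]. Their Remark 8.2 sketches a variant without timed commitments, which uses simulation-extractable NIZKs and gives up robustness. Tagging a Pedersen commitment [Ped91] follows [DKOS01]. Proving independence by rewinding and opening differently goes back to [DIO98]. The revenue calculation is Elkind's discrete version [Elk07] of Myerson's [Mye81].

## 2 Model

We recall the definitions of [CWS25].

### 2.1 Platform-Assisted Auction

A seller offers $k$ identical items to unit-demand buyers. Buyers and the seller communicate with the platform over private channels, in rounds, and all can read its blockchain posts. At the end, each player accepts or rejects. Buyer $i$ obtains an allocation and a payment $(x_i,p_i)$. The seller obtains the number of items sold and its revenue $(t,\mu)$.

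Identities are $\ell$-bit integers, where $\ell=\mathrm{poly}(\lambda)$. Values lie in a finite set $\mathbb U\subset[0,1]$ containing $0$, and are encoded as $\ell$-bit numerators over a common denominator. Write $\mathsf{top}=\max\mathbb U$ and $\theta^+$ for the successor of $\theta$ in $\mathbb U$, with the convention $\mathsf{top}^+=2$. Membership and successors are efficiently computable.

### 2.2 Strategy Space and Utility

Strategic players are non-uniform polynomial-time machines. They may deviate arbitrarily and create identities, but cannot impersonate an honest player to an honest platform.

An execution is *safe* if all honest players accept. A coalition containing the platform has utility $0$ on unsafe executions. On safe ones its utility is as follows, with sums taken over honest buyers.

- With the seller, it gets $\sum p_i$.
- With a buyer of value $v$, it gets $\sum p_i-\mu+v\cdot\mathbf 1[t>\sum x_i]$.
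- Alone, it gets $\sum p_i-\mu$.

A buyer acting alone gets its value if one of its identities wins, and a seller acting alone gets $\mu$. Each bears the payments of its own identities.

An auction is *robust* if, whenever the platform is honest, the execution is safe except with negligible probability.

### 2.3 Incentive Compatibility Definitions

An auction is *computationally IC* for a coalition if each strategy improves on the coalition's honest expected utility by at most a negligible amount. The bound must be uniform over all values and identities of polynomially many honest buyers. In the *Bayesian* version, honest values are instead drawn independently from a distribution $\mathcal D$.

The names bIC, sIC, pIC, psIC, and 1-pbIC refer respectively to a buyer, the seller, the platform, the platform with the seller, and the platform with one buyer.

## 3 Preliminaries

**Virtual values.** Let $v\sim\mathcal D$ have mass function $f>0$ on $\mathbb U$. Define
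$$R(\theta)=\theta\Pr[v\ge\theta],\qquad \phi(\theta)=\theta-(\theta^+-\theta)\frac{\Pr[v>\theta]}{f(\theta)}.$$
Since $R(\theta)-R(\theta^+)=f(\theta)\phi(\theta)$ and $R(2)=0$,
$$R(\theta)=\mathbf E\big[\phi(v)\,\mathbf 1[v\ge\theta]\big]\qquad\text{for }\theta\in\mathbb U\cup\{2\}.\tag{1}$$
The distribution is *regular* if $\phi$ is increasing. In that case the reserve $r$ is the least value with $\phi(r)\ge0$, so $R$ is non-increasing on $\mathbb U\cup\{2\}$ from $r$ onward. The claims that do not involve $\mathcal D$ hold for any reserve $r\in\mathbb U$.

**Commitments.** Let $g$ generate a group of prime order $q>2^\ell$, and let $u,w$ be public random elements. Identity $j$ commits to $b$ by choosing a uniform $\rho\in\mathbb Z_q$ and sending
$$\mathsf{Com}_j(b;\rho)=g^\rho\,(uw^j)^b .$$
This is a uniform group element for every $b$.

**Fact 3.1 (A trapdoor for one identity).** *Given a random $w$ and an identity $i$, one can sample a correctly distributed key and commitment for $i$, and later open that commitment to any value. Openings of one commitment to two different values under an identity $j\ne i$ then reveal $\log_g w$.*

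*Proof.* Choose $a,z$ uniformly and set $u=g^aw^{-i}$. The commitment $g^z$ opens to $b$ with $\rho=z-ab$. Two openings $(b,\rho)$ and $(b',\rho')$ under $j$ give
$$w^{(j-i)(b-b')}=g^{\rho'-\rho+a(b'-b)},$$
and the exponent on the left is invertible modulo $q$. ∎

**Merkle trees.** Our assumption gives hash functions that are collision resistant against quasi-polynomial-size adversaries [CHP91]. Let $\mathsf{root}(L)$ be the Merkle root of a list $L$ [Mer89]. Two different lists with the same length and root yield a collision. So does a valid authentication path that disagrees with the list.

**Succinct arguments.** Let $N=2^{\lceil\log^2\lambda\rceil}$. Consider a relation whose statements have length $\mathrm{poly}(\lambda)$ and contain a number $n\le N$, and which is decidable in time $\widetilde O_\lambda(n)$. We use Kilian's argument [Kil92], with the PCP of [BCGT13] and the analysis of [CDGSY24]. Given hashing as above, it has the following properties.

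- It has constantly many rounds and perfect completeness.
- The verifier takes time $\widetilde O_\lambda(1)$. The prover takes time $\widetilde O_\lambda(n)$ to build and hash the PCP, and then $\widetilde O_\lambda(1)$ per verifier.
- For any polynomial-size prover, even one that chooses the statement after the setup, there is a quasi-polynomial-time extractor that uses the prover's state and the transcript. The probability that the verifier accepts and the extractor fails to output a witness is negligible.

**Remark 3.2 (Using DCR instead).** Take a Paillier modulus $M$ whose prime factors exceed $2^\ell$, work in $\mathbb Z_M^*$, and replace $g^\rho$ by $\rho^M$. Fact 3.1 holds with $u=a^Mw^{-i}$, commitment $z^M$, and opening $za^{-b}$. A double opening gives an $M$-th root of $w^e$ with $\gcd(e,M)=1$, and hence of $w$. Finding such roots breaks DCR [Pai99]. By the same calculation, the compressing map $(b,\rho)\mapsto w^b\rho^M$ is collision resistant.

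## 4 A Robust Auction Without Forced Opening

### 4.1 Allocation and Payment Rules

A *bid* is a pair $(s,b)$ of an identity and an amount in $\mathbb U$. The amount that identity $j\neq s$ needs in order to beat it is
$$\mathsf{beat}_j(s,b)=\begin{cases}b&\text{under the priority rule, if }j<s,\\ b^+&\text{in all other cases.}\end{cases}$$
Thus the *priority* rule favors smaller identities in a tie, while under the *strict* rule no bid beats an equal one. For a set $B$ of bids with distinct identities, the price for $j$ is
$$P_j(B)=\max\Big\{r,\ \text{the $k$-th largest of }\big(\mathsf{beat}_j(s,b)\big)_{(s,b)\in B,\ s\ne j}\Big\}.$$
If there are fewer than $k$ other bids, the price is $r$.

> **Auction rule.** Let $O$ be the set of opened bids. Form $\overline O$ by adding $(j,\mathsf{top})$ for every *silent* identity $j$, meaning one that committed but did not open. For each $(j,b)\in\overline O$, set
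> $$x_j=\mathbf 1\big[b\ge P_j(\overline O)\big],\qquad p_j=x_j\cdot P_j(O).$$
> The seller's outcome is $t=\sum_j x_j$ and $\mu=\sum_j p_j$. The platform keeps nothing.

Let $\tau=0$ under the strict rule and $\tau=\mathsf{tick}$ under the priority rule. Rank bids by decreasing amount, and equal amounts by increasing identity.

**Fact 4.1 (Prices).**

1. *$P_j(B)$ ignores $j$'s own bid and does not decrease when bids are added or raised.*
2. *If $(j,b)\in B$ and $b\ge P_j(B)$, then $b\ge r$ and $(j,b)$ ranks among the first $k$ bids. Under the priority rule, the converse holds.*
3. *If $i$ and $j$ have no bid in $B$ and $v\in\mathbb U$, then $v-P_j(B)\le\max\{0,v-P_i(B)\}+\tau$.*

*Proof.* Part 1 is immediate. For part 2, $b\ge\mathsf{beat}_j(s,b')$ implies that $(j,b)$ outranks $(s,b')$, and under the priority rule the two are equivalent.

For part 3, the two prices are equal under the strict rule. Under the priority rule, both lie in $\{\beta,\beta^+\}$, where $\beta$ is the larger of $r$ and the $k$-th highest amount, if any. They therefore differ by at most $\mathsf{tick}$, unless $\beta=\mathsf{top}$, in which case $v-P_j(B)\le0$. ∎

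In particular, at most $k$ items are sold, and no opened bid pays more than its amount.

### 4.2 Protocol

**NP language.** A statement is a tuple $(n,h,h',t,\mu)$, together with the commitment and Merkle keys. A witness consists of a list $L$ of $n$ pairs $(j,c_j)$ with distinct identities, and valid openings to amounts in $\mathbb U$ for some of them. The remaining identities are silent.

Applying the auction rule to a witness gives each $j$ a *receipt* $(j,b_j,x_j,p_j)$, where $b_j$ is the opened amount, or $\bot$ if $j$ is silent. The witness is valid if $h=\mathsf{root}(L)$, the list of receipts has root $h'$, and the seller's outcome is $(t,\mu)$.

> **Cryptographic auction**
>
> **Setup.** Publish independent keys for the commitments, the Merkle trees, and the argument.
>
> **(a)** Buyer $i$ sends its identity and $c_i=\mathsf{Com}_i(v_i;\rho_i)$.
>
> **(b)** The platform keeps one well-formed commitment per identity, obtaining a list $L$ of length $n$. It sends $n$ and $h=\mathsf{root}(L)$ to each buyer. If $n>N$, it cancels instead.
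>
> **(c)** After receiving $(n,h)$, buyer $i$ sends $(v_i,\rho_i)$. An identity that supplies no valid opening in this round is silent.
>
> **(d)** The platform applies the auction rule and posts $(n,h,h',t,\mu)$. It sends each buyer its receipt with an authentication path. It proves the posted statement to each buyer and the seller.
>
> **Acceptance.** Each buyer and the seller reads the platform's first post. It checks that $n\le N$, $t\le k$, and $\mu\ge0$, and verifies the argument. Buyer $i$ also checks that:
>
> - the posted $(n,h)$ is the pair it received in step (b);
> - its receipt is authenticated by $h'$;
> - its receipt has the form $(i,v_i,x_i,p_i)$ with $x_i\in\{0,1\}$ and $0\le p_i\le x_iv_i$.
>
> A player accepts if all its checks pass.

**Asymptotic efficiency.** There are constantly many rounds and one short post. Each buyer handles one commitment, one path, and one succinct argument, and the seller handles only the argument.

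Since $\mathsf{beat}_j$ is monotone along the ranking, each price is determined by the $k$-th ranked other bid. The rule can thus be evaluated after sorting $O$ and $\overline O$, and a witness can be checked in time $\widetilde O_\lambda(n)$. All verifiers share one statement, so the platform's total cost is $\widetilde O_\lambda(n)$.

## 5 Proof of Theorem 1.1

**Proof roadmap.** After robustness, we show that accepted outcomes follow the auction rule. This already gives the three ex post properties. For the Bayesian properties, we show that each buyer in effect faces one price, chosen independently of its value.

Throughout, $H$ is the set of bids $(i,v_i)$ of the honest buyers. Our reductions can hardwire the worst values and identities, so all negligible bounds are uniform over them.

### 5.1 Proof of Robustness

Suppose the platform is honest. Polynomial-time players create at most $N$ identities once $\lambda$ is large. Whatever they send, the platform holds a valid witness with $H\subseteq O$. By perfect completeness and Fact 4.1, all honest players accept with probability $1$.

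Silence also gives an attacker no extra power to harm buyers. Each honest buyer receives the allocation it would receive if the silent identities had openly bid $\mathsf{top}$, and it pays no more.

### 5.2 Proofs of the Ex Post Properties

Fix a strategy and an honest buyer or seller $V$, and run the extractor on the argument given to $V$. Call the execution *good* if it is safe and the extractor returns a valid witness whose receipts include every honest buyer's receipt.

**Lemma 5.1 (Accepted outcomes follow the rule).** *An execution is safe but not good with only negligible probability.*

*Proof.* In a safe execution $V$ accepts, so extraction fails only with negligible probability. All honest players read the same $(n,h')$. An accepted receipt that is missing from the witness's receipts therefore gives a hash collision in quasi-polynomial time. ∎

In a good execution, $H\subseteq O$, and all honest players' outcomes are those the rule assigns to the witness. In particular, $t$ covers all items allocated to honest buyers. The acceptance checks bound a coalition's utility by $|H|+1$, so safe executions that are not good add at most a negligible amount to its expectation.

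**pIC.** Let $V$ be the seller. In a good execution, $\mu$ includes all honest payments. The platform's utility is therefore at most $0$, which is its honest utility.

**1-pbIC.** Let $V$ be the seller, and let the colluding buyer have identity $i$ and value $v$. Honest behavior earns $\max\{0,v-P_i(H)\}$.

In a good execution, let $W$ be the set of winners other than the honest buyers. If $W$ is empty, the coalition earns $0$, as it does in an unsafe execution. Otherwise, for any $j\in W$, it earns
$$v-\sum_{s\in W}P_s(O)\ \le\ v-P_j(H)\ \le\ \max\{0,v-P_i(H)\}+\tau,$$
by parts 1 and 3 of Fact 4.1.

**bIC.** An honest platform earns nothing and keeps the execution safe. A lone buyer's deviation is therefore a special case of the preceding one.

### 5.3 Proofs of the Bayesian Properties

Fix a strategy of the platform-seller coalition and an honest buyer $i$, and take $V=i$.

A *prefix* $\sigma$ consists of the setup, the commitment $c_i$, and the values and random tapes of all players other than $i$. Since $c_i$ is uniform for every value, $\sigma$ is independent of $v_i$. The prefix determines the pair $(n,h)$, if any, that $i$ receives in step (b), because until then $i$ has sent only its identity and $c_i$.

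A *continuation with value $v$* completes the execution with $i$ sending the unique opening of $c_i$ to $v$. It uses fresh coins for $i$'s verifier and for the extractor. A random prefix followed by this continuation is distributed exactly as a real execution with $v_i=v$.

**Lemma 5.2 (No price discrimination).** *Fix the other buyers' values and any $v,v'\in\mathbb U$. Sample a prefix and two independent continuations, with values $v$ and $v'$. The following event has negligible probability: both are good, $i$ wins in the second, and $i$ pays more than $v'$ in the first.*

*Proof.* With the trapdoor of Fact 3.1 for identity $i$, the whole experiment can be sampled in quasi-polynomial time. So, except with negligible probability, it produces neither a hash collision nor a double opening under an identity $j\ne i$.

Suppose it produces neither and both continuations are good. Let $O_1$ and $O_2$ be their sets of opened bids. The two witnesses share $(n,h)$, so they contain the same list $L$. Every bid $(j,b)\in O_1$ with $j\neq i$ therefore appears in $\overline{O}_2$, either with the same amount or, if $j$ is silent there, with amount $\mathsf{top}$.

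If $i$ wins in the second continuation, its payment in the first is thus at most
$$P_i(O_1)\le P_i(\overline O_2)\le v'. \qquad ∎$$

**Bayesian psIC.** Let $\varepsilon>0$ be a negligible bound for Lemma 5.2. Condition on $\sigma$ and run a continuation with $v\sim\mathcal D$. Let $\mathsf{Win}$ be the event that it is good and $i$ wins. Let $\pi$ equal $p_i$ on $\mathsf{Win}$ and $0$ otherwise. Define
$$G(\theta)=\Pr[\mathsf{Win}\text{ and }v<\theta\mid\sigma],$$
and let $\theta^*$ be the largest $\theta\in\mathbb U\cup\{2\}$ with $G(\theta)\le\sqrt\varepsilon$. This is the price that $i$ effectively faces.

The honest price $P_i(H)$ is fixed by $\sigma$. On $\mathsf{Win}$ we have $v\ge P_i(\overline O)\ge P_i(H)$, so $G(P_i(H))=0$. Hence $\theta^*\ge P_i(H)\ge r$, and regularity gives $R(\theta^*)\le R(P_i(H))$.

Since $\pi\le1$, we have pointwise
$$\pi\ \le\ \theta^*\,\mathbf 1[v\ge\theta^*]+\mathbf 1[\mathsf{Win}\text{ and }v<\theta^*]+\mathbf 1[\pi>\theta^*].$$
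Now $\pi\in\mathbb U$, so $\pi>\theta^*$ implies $G(\pi)>\sqrt\varepsilon$. Taking expectations and applying Markov's inequality to the last term,
$$\mathbf E[\pi\mid\sigma]\ \le\ R(P_i(H))+\sqrt\varepsilon+\frac{\mathbf E[G(\pi)\mid\sigma]}{\sqrt\varepsilon}.$$
Averaged over $\sigma$, the numerator is exactly the probability of the event in Lemma 5.2 for independent $v,v'\sim\mathcal D$. It is at most $\varepsilon$, so
$$\mathbf E[\pi]\ \le\ \mathbf E\big[R(P_i(H))\big]+2\sqrt\varepsilon .$$

The first term on the right is $i$'s expected payment in an honest execution. By Lemma 5.1, the left side is negligibly close to the coalition's expected income from $i$. Summing over the polynomially many honest buyers proves Bayesian psIC.

**Bayesian sIC.** With an honest platform, the seller's revenue net of its own payments is the sum of the honest buyers' payments. Its deviations are therefore special cases of the preceding ones.

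### 5.4 Proof of Revenue Optimality

Take any individually rational auction in which reporting one's true value is optimal. Fix a buyer and the others' values. Let $x(\theta)$ and $U(\theta)$ be the buyer's winning probability and expected utility at value $\theta$.

We have $U(0)\ge0$. Since a buyer of value $\theta^+$ can report $\theta$, we also have $U(\theta^+)\ge U(\theta)+(\theta^+-\theta)x(\theta)$ for $\theta<\mathsf{top}$. Summing gives
$$U(v)\ge\sum_{\theta<v}(\theta^+-\theta)\,x(\theta).\tag{2}$$
The expected payment $\mathbf E[v\,x(v)-U(v)]$ is therefore at most $\mathbf E[\phi(v)x(v)]$. So revenue from $n$ buyers is at most $\mathsf{OPT}_n$, the expected sum of the up to $k$ largest non-negative virtual values.

By (1), our auction earns exactly $\mathbf E\sum_i\phi(v_i)x_i$. Under the priority rule, this equals $\mathsf{OPT}_n$ by Fact 4.1(2) and regularity. This completes the proof of Theorem 1.1. ∎

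**Remark 5.3 (The two tie rules).** The strict rule ignores identities, so it meets the weak symmetry convention of [CWS25]. It allocates as the priority rule does when values are distinct, and so earns at least $\mathsf{OPT}_n-k\Pr[\text{two values coincide}]$.

Under the priority rule, identities can also move a price by one tick. Prefixing each honest identity with $\lambda$ fresh random bits restores symmetry up to negligible error. The proofs apply to every outcome of these coins.

## Appendix A: Coarse Domain + bIC + Optimal Revenue ⟹ Impossibility

This appendix is not needed for Theorem 1.1. It shows why the slack in part 2 cannot simply be dropped. The obstacle is the familiar one that extra identities help a buyer win ties; see [Zen25] for a broader study of bidding under several identities.

Take $k=1$ and $\mathbb U=\{0,\frac12,1\}$, with probabilities $\frac14,\frac12,\frac14$. The virtual values are $-\frac32,\frac14,1$, so the distribution is regular with reserve $\frac12$.

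In the ideal auction of [CWS25, Section 9], a truthful buyer of value $1$ facing one bid of $\frac12$ pays $\frac34$ and has utility $\frac14$. Submitting two bids of $\frac12$ instead gives it utility $\frac23\cdot\frac12=\frac13$. No other optimal auction avoids this problem.

**Proposition A.1.** *For this distribution, no computationally bIC auction earns $\mathsf{OPT}_n$ for both $n=2$ and $n=3$ under every choice of identities.*

*Proof.* Suppose one does. Only constantly many value profiles are involved, each of constant probability, so we suppress negligible errors. Every inequality in Section 5.4 must be tight, which has two consequences.

- When three buyers all have value $\frac12$, the item is sold.
- A buyer of value $0$ never wins. So, by equality in (2), a buyer $i$ of value $1$ facing only a buyer $j$ of value $\frac12$ has utility $x_{ij}/2$. Here $x_{ij}$ is the probability that $i$ wins when both have value $\frac12$.

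Take two disjoint triples of identities. In each, some member wins with probability at most $\frac13$ when all three have value $\frac12$. Call these members $i$ and $j$.

If $i$ has value $1$ and faces only $j$ with value $\frac12$, it can stay out and bid $\frac12$ under the other two identities of $j$'s triple. It then wins with probability at least $\frac23$, at a price of at most $\frac12$. So bIC forces $x_{ij}\ge\frac23$. Likewise $x_{ji}\ge\frac23$, contradicting $x_{ij}+x_{ji}\le1$. ∎

Restricting the benchmark to auctions that resist fake identities does not help, because for each fixed $n$ one of them earns $\mathsf{OPT}_n$. With exactly $n$ bids, it runs the priority rule in a uniformly random order. With fewer, it runs the second-price auction with reserve $r$. With more, it sells nothing.
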